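# Unitarity forces zeta values: the unitary highest weight modules of the Bloch–Milas algebras

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

**Known results.** Bloch [Bl] represented the symplectic algebra $\hat{\mathcal D}^+$ of differential operators on the circle on the Fock space of one boson. He found that correcting the zero modes by values of $\zeta$ turns the central terms into monomials, and Lepowsky [Le] explained this with vertex algebras. The main theorem of Milas [M, Theorem 3.3 and §3.5] extends the construction to a superalgebra $\widehat{\mathcal{SD}}^+_{NS}$, which contains $\hat{\mathcal D}^+$ and an orthogonal algebra $\hat{\mathcal D}^-$ and acts on one boson and one fermion. Doyon, Lepowsky and Milas [DLM] treated $\hat{\mathcal D}^+$ with several bosons twisted by an isometry of finite order.

The existing classifications concern *quasifinite* modules, meaning those with finite-dimensional graded pieces. The unitary quasifinite highest weight modules were classified by Kac and Radul [KR] for $W_{1+\infty}$, by Kac and Liberati [KL] for $W_\infty$, and by Kac, Wang and Yan [KWY] for the orthogonal subalgebras. Quasifinite modules of Bloch's algebra are studied in [BL, GL], and those of related superalgebras in [CW, LZ].

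**What is new.** We extend Milas's construction to arbitrary rank, twist and momentum (Theorem 1). Our main result is its converse (Theorem 2): **the construction gives every unitary highest weight module** of $\widehat{\mathcal{SD}}^+_{NS}$, of its Ramond form $\widehat{\mathcal{SD}}^+_R$, and of $\hat{\mathcal D}^\pm$. We list the irreducible modules without repetition.

No finiteness is assumed. Unitarity alone forces quasifiniteness, integrality of the level, and the appearance of Hurwitz zeta values. As a consequence, the quasifiniteness hypothesis can be removed from the unitary classifications of Kac–Radul and Kac–Liberati (Corollary 3). For the two superalgebras I know of no earlier unitary classification, even of quasifinite modules.

The passage to infinite matrices in §6 follows [KR]. Proving integrality from norms of determinants, as in §5, is a known device; see [BNRT]. Section 8 uses the standard argument of Howe duality [H].

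## 2. Statement of the results

### The algebras

Fix $I\subset\{0,1\}$ and $\epsilon$ as follows.

| $\mathfrak g$ | $\hat{\mathcal D}^+$ | $\hat{\mathcal D}^-$ | $\widehat{\mathcal{SD}}^+_{NS}$ | $\widehat{\mathcal{SD}}^+_R$ |
|---|---|---|---|---|
| $I$ | $\{0\}$ | $\{1\}$ | $\{0,1\}$ | $\{0,1\}$ |
| $\epsilon$ | $1/2$ | $1/2$ | $1/2$ | $0$ |

A *mode* is a pair $\alpha=(i,p)\in I\times\mathbb R$, with parity $i$ and frequency $p$. Put
$$\bar\alpha=(i,-p),\qquad [\alpha]=p+i\epsilon\in\mathbb R/\mathbb Z,\qquad \kappa_{(0,p)}=p,\qquad \kappa_{(1,p)}=1,\qquad o=(0,0).$$
Throughout, $\alpha=(i,p)$ and $\beta=(j,q)$.

A *kernel* is a complex function $f(\alpha,\beta)=(-1)^{ij}f(\beta,\alpha)$ supported on finitely many lines $p+q=k$ with $k\in(i+j)\epsilon+\mathbb Z$. Kernels are graded by the *degree* $k$ and the *parity* $|f|=i+j \bmod 2$. Define
$$(f\circ g)(\alpha,\beta)=\sum_\gamma f(\alpha,\gamma)\kappa_\gamma g(\bar\gamma,\beta),\qquad [f,g]=f\circ g-(-1)^{|f||g|}g\circ f,$$
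and $f^*(\alpha,\beta)=\overline{f(\bar\beta,\bar\alpha)}$. This is the bracket of the symmetrized quadratic expressions $\frac12\sum f(\alpha,\beta)a_\alpha a_\beta$, where $[a_\alpha,a_\beta]=\kappa_\alpha\delta_{\beta,\bar\alpha}$.

The kernels that are polynomial on each line form Milas's algebras. To see this, let $f$ act by $e_\gamma\mapsto\sum_\alpha f(\alpha,\bar\gamma)\kappa_{\bar\gamma}e_\alpha$, where $e_{(0,p)}=t^p$ and $e_{(1,p)}=\sqrt{-1}\,t^p\theta$. With $D=t\partial_t$, we obtain exactly the operators of [M, §2]:

- $t^kF(D)D\,\partial_\theta\theta$ with $F(-D-k)=F(D)$;
- $t^kF(D)\,\theta\partial_\theta$ with $F(-D-k)=-F(D)$;
- $t^kF(D)D\theta+t^kF(-D-k)\partial_\theta$.

For homogeneous $f,g$, with $f$ of degree $k$, put
$$h^f_i(p)=\kappa_\alpha f(\alpha,\bar\alpha),\qquad \Phi_i(p)=\kappa_\alpha\kappa_\beta f(\alpha,\beta)g(\bar\beta,\bar\alpha),$$
where $j\equiv i+|f|$ and $q=k-p$. The definitions give
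$$\Phi_i(p)=\Phi_j(k-p),\qquad h_i^{[f,g]}(p)=\Phi_i(p)-\Phi_i(-p).\tag{1}$$

Let $\mathfrak h$ be the space of even polynomial kernels of degree $0$. The map $f\mapsto(h_i^f)$ identifies it with the $I$-tuples of odd polynomials. For $f\in\mathfrak h$,
$$[f,g](\alpha,\beta)=-\big((-1)^ih^f_i(p)+(-1)^jh^f_j(q)\big)g(\alpha,\beta).\tag{2}$$

The algebra $\mathfrak g$ is spanned by a central element $C$ and elements $Q(f)$, linear in the polynomial kernel $f$, with
$$[Q(f),Q(g)]=Q([f,g])+\psi(f,g)C,\qquad \psi(f,g)=\frac12\sum_i\int_0^k\Phi_i(p)\,dp.\tag{3}$$
Theorem 1 shows that $\psi$ is a cocycle and defines the same extension as Milas's representation. If $f,g$ are given by homogeneous polynomials in $p,q$, then $\psi(f,g)$ is a monomial in $k$. These are the monomial central terms of Bloch and Milas.

We write $L_0$ for the element $Q(f)$ with $f\in\mathfrak h$ and $h_i^f=(-1)^ip$. The Virasoro central charge is $C$, $C/2$ or $3C/2$ for $I=\{0\}$, $\{1\}$ or $\{0,1\}$.

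A module is *unitary* if it has a positive definite Hermitian form with $Q(f)^*=Q(f^*)$ and $C^*=C$. Modules need not be $\mathbb Z/2$-graded. A *highest weight module* is generated by a vector $v\ne0$ with
$$Q(f)v=0\quad(\deg f>0),\qquad Q(f)v=\Lambda(f)v\quad(f\in\mathfrak h),\qquad Cv=cv.$$
Here $\Lambda$ is an arbitrary linear functional.

### The Fock modules

Let $E$ be a finite-dimensional Euclidean space, let $\nu\in O(E)$, and let $\lambda\in E$ be fixed by $\nu$. If $0\notin I$, take $\lambda=0$. Let $E_s\subset E_{\mathbb C}$ be the $e^{2\pi\sqrt{-1}s}$-eigenspace of $\nu$, and put $d_\alpha=\dim E_{[\alpha]}$.

The superalgebra $\mathcal A$ has generators $a_\alpha(u)$ of parity $i$, linear in $u\in E_{[\alpha]}$, with
$$[a_\alpha(u),a_\beta(u')]=\kappa_\alpha\delta_{\beta,\bar\alpha}(u,u'),\qquad a_o(u)=(\lambda,u),\qquad a_\alpha(u)^*=a_{\bar\alpha}(\bar u).$$
The compact group $K$ of isometries commuting with $\nu$ and fixing $\lambda$ acts on $\mathcal A$. The fermionic zero modes generate a Clifford algebra $\mathrm{Cl}$, equal to $\mathbb C$ if there are none.

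A *ground space* $\pi$ is a finite-dimensional $*$-representation of $\mathrm{Cl}$ with a compatible unitary action of $K$. Let $\mathcal F_\pi$ be the Fock module of $\mathcal A$ induced from $\pi$, with positive frequencies acting on $\pi$ by zero.

For $[\alpha]+[\beta]=0$ and an orthonormal basis $(u_r)$ of $E_{[\alpha]}$, put
$$S_{\alpha\beta}=\sum_r:\!a_\alpha(u_r)a_\beta(\bar u_r)\!:,\qquad N(f)=\frac12\sum_{\alpha,\beta}f(\alpha,\beta)S_{\alpha\beta}.$$
Normal ordering moves positive frequencies to the right and antisymmetrizes fermionic zero modes. Finally, define
$$Z(f)=\frac12\sum_{i\in I}\ \sum_{0<s\le1}d_{(i,s)}\,\zeta_s(h_i^f),$$
where $\zeta_s$ is the linear functional sending $p^m$ to the Hurwitz value $\zeta(-m,s)$.

**Theorem 1.** *The formulas $Q(f)=N(f)+Z(f)$ and $C=\dim E$ define a unitary representation of $\mathfrak g$ on $\mathcal F_\pi$, commuting with $K$.*

Milas's theorem is the Neveu–Schwarz case with $E=\mathbb R$, $\nu=1$, $\lambda=0$.

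**Theorem 2.**

*(a) If $\pi$ is an irreducible ground space, then the space of invariants $L(E,\nu,\lambda,\pi)=\mathcal F_\pi^K$ is a nonzero irreducible unitary highest weight module. Two such modules are isomorphic if and only if their quadruples $(E,\nu,\lambda,\pi)$ are isomorphic.*

*(b) Every unitary highest weight $\mathfrak g$-module is a finite direct sum of these modules. In particular, it is quasifinite, $c=\dim E$ is a nonnegative integer, and*
$$\Lambda(f)=Z(f)+\tfrac12|\lambda|^2f(o,o)+\sum_{\alpha:\,p>0}(-1)^in_\alpha h_i^f(p)\tag{4}$$
*for nonnegative integers $n_\alpha$, almost all zero.*

Terms involving $o$ are omitted when $0\notin I$.

**Corollary 3.** *Every unitary highest weight module of $W_{1+\infty}$ or $W_\infty$, for the anti-involutions of [KR] and [KL], is quasifinite.*

## 3. Weights and cocycles

Let $\Lambda\in\mathfrak h^*$ and $c\in\mathbb C$. Extend $\Lambda$ by zero to the other homogeneous polynomial kernels, and put
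$$\omega(f,g)=\Lambda([f,g])+c\psi(f,g).$$
Write $\Lambda(f)=\frac12\sum_i m_i(h^f_i)$, where the functionals $m_i$ on $\mathbb C[p]$ vanish on even polynomials. For any functional $m$, let $\hat m(z)=m(e^{zp})\in\mathbb C[[z]]$. Define
$$\tau_k^{ij}(P)=m_i(P)+m_j(P(k-\cdot))+c\int_0^kP,\qquad \sigma_i=\tau_1^{ii},\qquad \Delta_i=\hat m_i-\frac cz.$$
By (1) and the oddness of $\hat m_j$,
$$\omega(f,g)=\frac12\sum_i\tau_k^{ij}(\Phi_i),\qquad \hat\tau_k^{ij}=\Delta_i-e^{kz}\Delta_j=\frac{\hat\sigma_i-e^{kz}\hat\sigma_j}{1-e^z}.\tag{5}$$
The functional $\sigma_i$ is invariant under $p\mapsto1-p$, and $\sigma_i(1)=c$.

Suppose that the $\sigma_i$ are compactly supported distributions on $\mathbb R$. Let $T_k$ be the translation with $T_k\delta_p=\delta_{p+k}$, and put
$$\rho_i=\sum_{l\in\mathbb Z}T_l\sigma_i,\qquad M_i=\frac12\sum_{l\ge0}T_l\sigma_i-\frac12\sum_{l<0}T_l\sigma_i.$$
Then $\rho_i$ is even and periodic, $M_i$ is odd, and $(1-T_1)M_i=\sigma_i$. Also $M_i=\pm\rho_i/2$ near $\pm\infty$. We claim that
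$$\rho_i=T_k\rho_j\quad\Longrightarrow\quad\tau_k^{ij}=M_i-T_kM_j.\tag{6}$$
Indeed, $M_i-T_kM_j$ then has compact support, and $1-T_1$ sends it to $\sigma_i-T_k\sigma_j$. So it has the transform given in (5).

**Proof of Theorem 1.** For arbitrary homogeneous kernels, Wick's theorem gives
$$[N(f),N(g)]=N([f,g])+\frac14\sum_\alpha\big(\operatorname{sgn}p+\operatorname{sgn}(k-p)\big)d_\alpha\Phi_i(p).\tag{7}$$
To check the constant, first take finitely supported kernels. The symmetrized operators $N(f)+\frac14\sum_\alpha\operatorname{sgn}(p)d_\alpha h_i^f(p)$ have no central term, and (1) gives (7). The general case follows because the sums are finite on each vector.

Now take $\Lambda=Z$ and $c=\dim E$. We have
$$\sum_{m\ge0}\zeta(-m,s)\frac{z^m}{m!}=\frac{e^{sz}}{1-e^z}+\frac1z.$$
Taking odd parts gives $\sigma_i=\frac12\sum_{0<s\le1}d_{(i,s)}(\delta_s+\delta_{1-s})$. Hence
$$\rho_i=\sum_pd_{(i,p)}\delta_p,\qquad M_i=\tfrac12\operatorname{sgn}(p)\rho_i.\tag{8}$$
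By (5) and (6), the constant in (7) equals $Z([f,g])+c\psi(f,g)$. This proves (3). Finally, $N(f)^*=N(f^*)$, $Z(f^*)=\overline{Z(f)}$, and the $S_{\alpha\beta}$ are $K$-invariant. ∎

In §§4–7, $V$ is a unitary highest weight module, with unit highest weight vector $v$ and weight $(\Lambda,c)$.

## 4. Unitarity forces compact support

Fix $i\in I$. Put $x=p-\frac12$ and $y=x^2$. Let $w(y)=\frac14-y$ if $i=0$, and $w(y)=-y$ if $i=1$.

**Proposition 4.** *The functional $\sigma_i$ is a compactly supported distribution on $\mathbb R$, and $w\sigma_i$ is a measure.*

*Proof.* For a real polynomial $u$, let $Y(u)=Q(f)$, where $f$ is the kernel of degree $-1$ given by
$$f\big((i,-\tfrac12-x),(i,-\tfrac12+x)\big)=x^iu(x^2).$$
For the bracket $[Y(u)^*,Y(u')]$ we have $\Phi_i=(-1)^iwuu'$. So this bracket depends only on $uu'$; call it $H(uu')$. Put $y_\pm=(x\pm1)^2$. By (1), (2) and (5),
$$H(b)v=\mu(b)v,\qquad \mu(b)=\tfrac12(-1)^i\sigma_i(wb),$$
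$$[H(b),Y(u)]=Y(u\,\Gamma b),\qquad \Gamma b=2(wb)(y)-(wb)(y_+)-(wb)(y_-).$$
Note that $\Gamma b$ is a polynomial in $y$. Since $\mu(u^2)=\|Y(u)v\|^2\ge0$, Hamburger's theorem represents $\mu$ by a positive measure on the real $y$-line.

*A positivity condition.* The relations above give
$$\langle Y(u_1)Y(u_2)v,Y(u_3)Y(u_4)v\rangle=\mu(u_1u_3)\mu(u_2u_4)+\mu(u_1u_4)\mu(u_2u_3)+\mu\big(u_2u_4\Gamma(u_1u_3)\big).$$
For a real polynomial $F(t,y)=\sum u_r(t)u'_r(y)$, define
$$P_F(y)=2\int F(t,y)^2d\mu(t)+2w(y)F(y,y)^2-\sum_\pm w(y_\pm)F(y_\pm,y)^2.$$
By Cauchy–Schwarz, $\iint F(t,y)F(y,t)\,d\mu\,d\mu\le\iint F^2d\mu\,d\mu$. Therefore $\mu(P_F)\ge\|\sum Y(u_r)Y(u'_r)v\|^2$. Replacing $F$ by $b(y)F$ gives
$$\mu(b^2P_F)\ge0\qquad\text{for all real polynomials }b,F.\tag{9}$$

*The support of $\mu$ is bounded.* Take
$$F_1=t(t-y_+)(t-y_-)=t\big(t^2-2(y+1)t+(y-1)^2\big),\qquad F_2=t(t-y)^2.$$
Both have degree $2$ in $y$. Their relevant values are
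$$F_1(y,y)=y(1-4y),\quad F_1(y_\pm,y)=0,\quad F_2(y,y)=0,\quad F_2(y_\pm,y)=(x\pm1)^2(2x\pm1)^2.$$
Hence $P_{F_1}=-32y^5+O(y^4)$ and $P_{F_2}=32y^5+O(y^4)$. The polynomial
$$P=(y+A)^2P_{F_1}+(y-A)^2P_{F_2}$$
has degree at most $6$, and its $y^6$-coefficient is $-128A+\text{const}$. For large $A$, we thus have $P\le-1$ outside some interval $[-B,B]$. By (9), $\mu(y^{2m}P)\ge0$ for all $m$, so
$$\int_{|y|>B}y^{2m}d\mu=O(B^{2m}).$$
It follows that $\mu$ is supported in $[-B,B]$. By Weierstrass approximation, (9) now gives $P_F\ge0$ on $\operatorname{supp}\mu$.

*The support is nonnegative.* Suppose that $y<0$ lies in the support. Then $y_\pm$ are nonreal and conjugate. Choose a real polynomial $l$ of degree at most $1$ with $w(y_+)l(y_+)^2=1$. By Weierstrass approximation, a suitable real polynomial $b$ makes
$$u(t)=l(t)-(t-y_+)(t-y_-)b(t)$$
arbitrarily small on $[-B,B]$. For $F=u(t)$, the value $P_F(y)$ is then close to $-2$, a contradiction.

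*Conclusion.* For a polynomial $G(p)$, put $b(x^2)=\frac12\big(G(\frac12+x)+G(\frac12-x)\big)$, and let $y_0\ge0$ be the root of $w$. By the symmetry of $\sigma_i$,
$$\sigma_i(G)=c\,b(y_0)+2(-1)^i\int\frac{b(y)-b(y_0)}{w(y)}\,d\mu(y).$$
Since $b'(x^2)=\big(G'(\frac12+x)-G'(\frac12-x)\big)/4x$, this is bounded by a multiple of the $C^2$-norm of $G$ on a fixed compact interval. So $\sigma_i$ is a compactly supported distribution. Finally, $\sigma_i(wG)=2(-1)^i\mu(b)$ shows that $w\sigma_i$ is a measure. ∎

## 5. Unitarity forces integrality

Let $\partial_a$ be the distribution $G\mapsto G'(a)$.

**Proposition 5.** *We have $\rho_i=\sum_pd_{(i,p)}\delta_p$, a locally finite sum with nonnegative integer coefficients. Moreover,*
$$M_i=\tfrac12\operatorname{sgn}(p)\rho_i+\delta_{i0}\,\ell\,\partial_0+(-1)^i\sum_{p>0}n_{(i,p)}(\delta_p-\delta_{-p}),\tag{10}$$
*where the $n_\alpha$ are real and almost all zero. Here $\ell\ge0$, and $\ell=0$ if $d_o=0$.*

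*Proof.* We use only modes of parity $i$, and drop $i$ from the notation.

*Smooth kernels.* By (5) and (6), $\omega$ extends continuously to smooth kernels. Each smooth homogeneous kernel is a limit of polynomial ones, locally uniformly with all derivatives. So the extension is a cocycle.

Form the induced module with operators $\tilde Q(f)$ satisfying
$$[\tilde Q(f),\tilde Q(g)]=\tilde Q([f,g])+\omega(f,g),\qquad \tilde Q(f)v=0\quad(\deg f\ge0).$$
The entries of its contravariant form are polynomials in values of $\omega$ on iterated brackets, so they depend continuously on the kernels. For polynomial kernels they agree with the inner products in $V$ computed with $\tilde Q(f)=Q(f)-\Lambda(f)$. The form is therefore positive semidefinite, and we work modulo its radical.

Since $M$ is odd, (1), (5) and (6) give
$$\omega(f,g)=M(\Phi)\qquad\text{when $\Phi$ has compact support.}\tag{11}$$
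Choose $R>0$ such that $M=\pm\rho/2$ for $\pm p>R$.

Suppose that every pair in the support of a homogeneous kernel $f$ contains a frequency greater than $R$. Then $\tilde Q(f)v=0$. This needs proof only in negative degree $-k$. In that case the function $\Phi$ of $(f^*,f)$ is supported where $p$ and $p-k$ are both greater than $R$ or both less than $-R$. There $M-T_kM=0$, so $\|\tilde Q(f)v\|^2=\omega(f^*,f)=0$.

*Determinants.* Let $J$ be a bounded open interval. Choose positive integers $a_1,\dots,a_r,b_1,\dots,b_r$ so that the intervals $a_s+J$ and $b_t-J$ are pairwise disjoint and lie in $(R,\infty)$. For real $\chi\in C_c^\infty(J)$, let $X_{st}(\chi)=\tilde Q(f)$, where
$$f(-a_s-x,-b_t+x)=\frac{\chi(x)}{\sqrt{\kappa_{a_s+x}\kappa_{b_t-x}}},$$
extended by supersymmetry and by zero.

At each $x\in J$, these kernels have the brackets of the products $A_s^*B_t^*$ of normalized creation operators. Different values of $x$ do not interact. In particular, the $X_{st}$ commute. If $Y$ is a product of operators $X_{s't'}$ with $s',t'\ne1$, then the preceding vanishing statement and (11) give
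$$X_{11}(\chi)^*X_{11}(\chi')Yv=\rho(\chi\chi')Yv,$$
$$X_{11}(\chi)^*X_{1t}(\chi')X_{s1}(\chi'')Yv=(-1)^iX_{st}(\chi\chi'\chi'')Yv\qquad(s,t\ne1).$$
The second formula uses $[[B_1A_1,A_1^*B_t^*],A_s^*B_1^*]=(-1)^iA_s^*B_t^*$. The same formulas hold with any pair of indices in place of $(1,1)$.

The first formula shows that $\rho(\chi^2)\ge0$. So $\rho$ is a positive measure.

For a permutation $\eta$ of $\{1,\dots,r\}$, put $v_\eta=\prod_sX_{s,\eta(s)}(\chi)v$. When we compute $\langle v_\eta,v_{\eta'}\rangle$, each adjoint either removes a fixed point of $\eta^{-1}\eta'$ or shortens one of its cycles. Hence
$$\langle v_\eta,v_{\eta'}\rangle=\operatorname{sgn}(\eta^{-1}\eta')^i\prod_{\text{cycles }\xi\text{ of }\eta^{-1}\eta'}\rho(\chi^{2|\xi|}).$$
Let $\chi$ increase to the indicator function of $J$, and put $e=\rho(J)$. Then
$$\Big\|\sum_\eta\operatorname{sgn}(\eta)^{1+i}v_\eta\Big\|^2\longrightarrow r!\sum_\eta\operatorname{sgn}(\eta)e^{\#\text{cycles}(\eta)}=r!\,e(e-1)\cdots(e-r+1).$$
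This is nonnegative for every $r$, so $e$ is a nonnegative integer. Since $J$ was arbitrary, $\rho$ has the stated form.

*The support of $M$.* Take $r=1$, with $a=a_1$ and $b=b_1$ large. For real $\phi\in C_c^\infty(J)$, define a kernel by $g_\phi(-x,-b+x)=\phi(x)$. By (11),
$$\|\tilde Q(g_\phi)v\|^2=(M+\tfrac12\rho)(\kappa_x\kappa_{b-x}\phi^2).\tag{12}$$

Suppose that $\rho(J)=0$, so that $X_{11}(\chi)v=0$. Take a smooth kernel $f$ supported on the pairs $(a+x,-x)$, $x\in J$, and their transposes, with $f(a+x,-x)=1$ on $\operatorname{supp}\chi$. It has positive degree, so $[\tilde Q(f),X_{11}(\chi)]$ kills $v$. This commutator is $\tilde Q(g_\phi)$, where $\phi$ is $\chi$ times a fixed nowhere vanishing smooth function.

Thus (12) vanishes for every $\phi$. By polarization, $\kappa M=0$ on $J$. So $\kappa M$ is supported on $\operatorname{supp}\rho$, and $\sigma=(1-T_1)M$ has finite support.

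*The order of $\sigma$.* By Proposition 4, $\sigma$ is a measure away from the zeros of $w$. For $i=1$, the only zero is $p=\frac12$. There too $\sigma$ is a measure, because its periodization $\rho$ is one. For $i=0$, the zeros $p=0,1$ are simple. By symmetry, $\sigma$ is then a measure plus $\ell(\partial_0-\partial_1)$ for some $\ell$. This gives (10). The coefficients are real because $\Lambda(f^*)=\overline{\Lambda(f)}$.

For $i=0$, apply (12) to a small interval around $0$ with $\phi(0)=1$. This gives $b\ell\ge0$. If $d_o=0$, then $pM=0$ near $0$, so $\ell=0$. ∎

## 6. The highest weight and the operators $S_{\alpha\beta}$

**Lemma 6.** *If $I=\{0,1\}$, then $\rho_0=T_\epsilon\rho_1$.*

*Proof.* Put $\tau=\tau^{01}_\epsilon$. For a polynomial $u$, consider the odd kernel with $f((0,p),(1,\epsilon-p))=u(p)$. By (5),
$$\tau(p|u|^2)=\omega(f,f^*)=\|Q(f)v\|^2+\|Q(f)^*v\|^2\ge0.$$
By Hamburger's theorem, $d\hat\tau/dz$ is the exponential moment series of a positive measure on $\mathbb R$. By (5) and Proposition 4, this series converges for $|z|<2\pi$. The Laplace transform of the measure is therefore holomorphic in the whole strip $|\operatorname{Re}z|<2\pi$.

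So $(\hat\sigma_0-e^{\epsilon z}\hat\sigma_1)/(1-e^z)$ has no poles on the imaginary axis. Its numerator vanishes on $2\pi\sqrt{-1}\,\mathbb Z$, which says that $\rho_0$ and $T_\epsilon\rho_1$ have the same Fourier coefficients. ∎

Thus the integers $d_\alpha$ depend only on $[\alpha]$. They satisfy $d_{\bar\alpha}=d_\alpha$, and their sum over $\mathbb R/\mathbb Z$ is $\sigma_i(1)=c$. They are therefore the eigenvalue multiplicities of an isometry $\nu$ of a Euclidean space $E$ of dimension $c$. By Proposition 5, there is a $\nu$-fixed vector $\lambda$ with $|\lambda|^2=\ell$, where we set $\ell=0$ if $0\notin I$.

Comparing (8) and (10) proves (4), so far with real $n_\alpha$.

On $V$, define $N(f)=Q(f)-Z(f)$. By the proof of Theorem 1, these operators satisfy (7).

**Lemma 7.** *For $u\in V$ and polynomial kernels $f$ of a fixed degree, $N(f)u$ depends only on the values of $f$ on a finite set.*

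*Proof.* First let $u=v$. For positive degree the claim is trivial, and for $f\in\mathfrak h$ it follows from (4). In the remaining cases,
$$\|N(f)v\|^2\le\omega(f^*,f).$$
By (6) and (10), the distributions $\tau_k^{ij}$ have finite support. They involve a derivative only at points where the factor $\kappa_\alpha\kappa_\beta$ of $\Phi_i$ vanishes, and there only a first derivative. So $\omega(f^*,f)=0$ whenever $f$ vanishes on a certain finite set.

The claim passes from $u$ to $N(g)u$ by (7). Indeed, each value of $[f,g]$, and the constant in (7), involves only finitely many values of $f$. ∎

Polynomial interpolation now defines $N(f)$ on $V$ for every kernel. It preserves (7) and the relation $N(f)^*=N(f^*)$. In particular, finitely supported kernels give operators $S_{\alpha\beta}$ on $V$ with the same brackets and adjoints as on Fock space. By (4),
$$S_{oo}=\ell,\qquad S_{\bar\alpha\alpha}v=\kappa_\alpha n_\alpha v\quad(p>0).$$

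Let $U$ be the associative superalgebra generated by symbols $S_{\alpha\beta}=(-1)^{ij}S_{\beta\alpha}$, for $[\alpha]+[\beta]=0$, subject to (7) and $S_{oo}=\ell$. On any finite set of vectors of $V$ or $\mathcal F_\pi$, each kernel acts like some polynomial kernel and like some finitely supported kernel. So on these modules, $U$ and $\mathfrak g$ have the same submodules and the same intertwiners.

## 7. Embedding in Fock space

Let $\mathcal F=\mathcal F_{\mathrm{Cl}}$, where $\mathrm{Cl}$ is the regular representation, and let $\Omega=1\in\mathrm{Cl}$.

**Proposition 8.** *The module $V$ is a subquotient of a finite direct sum of copies of $\mathcal F$.*

Choose $R>0$ with $n_\alpha=0$ for $p>R$. Call a mode *high* if its frequency exceeds $R$, and *low* if its frequency lies in $(0,R]$. We first prove two facts.

**(A) If $\beta$ is high, then $S_{\alpha\beta}v=0$.** This is clear if $p+q>0$ or $\alpha=\bar\beta$. Otherwise $p<-R$. For $S=S_{\alpha\beta}$, formula (7) then expresses $[S^*,S]$ as a combination of $S_{\alpha\bar\alpha}$ and $S_{\bar\beta\beta}$, both of which kill $v$. Either $S^*$ has positive degree or $S$ is odd. In both cases $\|Sv\|^2\le\langle v,[S^*,S]v\rangle=0$.

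**(B) For $p>0$, the operator $\hat n_\alpha=S_{\bar\alpha\alpha}/\kappa_\alpha$ is nonnegative on $V$.** Let $u=Xv$ with $X\in U$. Choose a high mode $\beta\ne\alpha$, of the same parity and class as $\alpha$, such that $\bar\beta$ does not occur in $X$. Commuting through $X$ and using (A) gives $S_{\gamma\beta}u=0$ for all $\gamma$. Hence
$$\|S_{\bar\beta\alpha}u\|^2=\langle u,(\kappa_\beta S_{\bar\alpha\alpha}-\kappa_\alpha S_{\bar\beta\beta})u\rangle=\kappa_\alpha\kappa_\beta\langle u,\hat n_\alpha u\rangle.$$

**Proof of Proposition 8.** Choose an integer $n\ge\sum n_\alpha$. Let $\mathcal F'\subset\mathcal F$ be the finite-dimensional space of states with at most $n$ particles, all in low modes.

Call a monomial *excessive* if it contains a high mode or more than $n$ occurrences of low modes. The annihilator of $\mathcal F'$ in $\mathcal A$ is spanned by the excessive normally ordered monomials. Indeed, these kill $\mathcal F'$. Conversely, given a nonzero combination of the other monomials, choose an annihilation part $a$ of least degree occurring in it. The combination does not kill $a^*\Omega$.

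Consider the left ideals
$$\mathcal L=\operatorname{Ann}_U\mathcal F',\qquad \mathcal L'=\mathcal L\cap\operatorname{Ann}_Uv.$$
It suffices to prove $\mathcal L=\mathcal L'$. Then $V$ is a quotient of $U/\mathcal L$, which embeds in $\mathcal F^{\oplus\dim\mathcal F'}$.

*Filtrations.* Filter $U$ by giving $S_{\alpha\beta}$ degree equal to the number of its indices different from $o$. By the Poincaré–Birkhoff–Witt theorem, $\operatorname{gr}U$ is the free supercommutative algebra on the symbols $s_{\alpha\beta}=(-1)^{ij}s_{\beta\alpha}$ with $(\alpha,\beta)\ne(o,o)$.

Filter $\mathcal A$ by the number of oscillators, counting the scalars $a_o(u)$ as degree $0$. The induced map $\varphi:\operatorname{gr}U\to\operatorname{gr}\mathcal A$ preserves the multidegree that counts the occurrences of each mode other than $o$. Put $\mathcal J=\operatorname{gr}\mathcal L'$.

*Renaming principle.* Let $r\in\operatorname{gr}U$ be multihomogeneous. Obtain $r'$ by renaming some of its modes $\gamma\ne o$ as distinct new modes $\bar\beta_\gamma$, of the same parity and class, with $\beta_\gamma$ high. We claim that $r'\in\mathcal J$ implies $r\in\mathcal J$.

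By (A), $\mathcal J$ contains the ideal $\mathcal J_0$ generated by the symbols with a high index. For $\beta=\beta_\gamma$, the even element $S_{\gamma\beta}$ lies in $\mathcal L'$. So its adjoint action preserves $\mathcal L'$ and induces a derivation preserving $\mathcal J$. Modulo terms in $\mathcal J_0$, this derivation is $\kappa_\beta D_\gamma$, where the derivation $D_\gamma$ replaces one occurrence of $\bar\beta$ by $\gamma$. Thus $D_\gamma\mathcal J\subset\mathcal J$. If $\gamma$ occurs $e_\gamma$ times in $r$, then
$$\prod_\gamma D_\gamma^{e_\gamma}\,r'=\Big(\prod_\gamma e_\gamma!\Big)r.$$
This proves the claim.

Now let $r$ be a multihomogeneous component of an element of $\operatorname{gr}\mathcal L$. By the description of the annihilator of $\mathcal F'$, either its multidegree is excessive or $\varphi(r)=0$. We show that $r\in\mathcal J$.

*Case 1: $r$ contains a high mode.* Then $r\in\mathcal J_0$.

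*Case 2: $r$ has no high mode, but more than $n$ occurrences of low modes.* We may take $r$ to be a monomial. Rename all modes of nonpositive frequency except $o$, and lift $r'$ to a product $X\in U$ of generators. The annihilation operators in $X$ supercommute with its creation operators, so $X\mathcal F'=0$.

Some low mode $\alpha$ occurs $e_\alpha>n_\alpha$ times in $X$. Since $\hat n_\alpha Xv=(n_\alpha-e_\alpha)Xv$, fact (B) gives $Xv=0$. So $r'\in\mathcal J$, and hence $r\in\mathcal J$.

*Case 3: $\varphi(r)=0$.* Rename all modes except $o$. The generators corresponding to the symbols in $r'$ supercommute, so $r'$ has a canonical lift $X\in U$. Its image in $\mathcal A$ involves only creation operators, and it is zero because $\varphi(r')=0$. Thus $X\mathcal F=0$.

Consider the generators whose indices are $o$ or have frequency of absolute value greater than $R$. Together with $1$, they span a Lie superalgebra. Each of them, other than the scalar $S_{oo}$, either has a high index or is the adjoint of one that does. By reordering, we can write $X^*X$ as a scalar plus terms that end with a generator of the first kind or begin with one of the second.

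By (A), those terms have expectation zero in $v$, as they do in $\Omega$. Hence $\|Xv\|^2=\|X\Omega\|^2=0$. So $r'\in\mathcal J$, and hence $r\in\mathcal J$.

We have proved $\operatorname{gr}\mathcal L\subset\operatorname{gr}\mathcal L'$. Since $\mathcal L'\subset\mathcal L$, induction on degree gives $\mathcal L=\mathcal L'$. ∎

## 8. Proofs of Theorem 2 and Corollary 3

**Proof of Theorem 2(a).** The group $K$ is the product of the orthogonal groups of $E^\nu\cap\lambda^\perp$ and $E^{-\nu}$, and the unitary groups of the $E_s$ with $0<s<\frac12$. By the first fundamental theorem of invariant theory, the tensor invariants of these groups are spanned by complete contractions. When $\lambda\ne0$, the component of $a_\alpha$ along $\lambda$ is a multiple of $S_{o\alpha}$. So the $S_{\alpha\beta}$ generate $\operatorname{gr}\mathcal A^K$, and hence $\mathcal A^K$. By §6, we may work with $\mathcal A^K$ in place of $\mathfrak g$.

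*Nonvanishing.* Products of creation operators in distinct modes realize all tensor products of the $E_s$. Since $E_{\mathbb C}$ is faithful and self-dual, every irreducible representation of $K$ occurs among them. Thus $\mathcal F_\pi^K\ne0$.

*Irreducibility.* Every nonzero $\mathcal A$-submodule of $\mathcal F_\pi$ meets $\pi$, the joint kernel of the annihilation operators. So $\mathcal F_\pi$ is simple under $\mathcal A$ and $K$ together. For nonzero invariant vectors $u,u'$, we therefore have $u'=Xu$ with $X\in\mathcal A$. Averaging over $K$ lets us take $X\in\mathcal A^K$.

*Highest weight.* The operator $L_0$ is diagonalizable, with discrete spectrum bounded below and finite-dimensional eigenspaces. Its lowest eigenspace in $\mathcal F_\pi^K$ contains a common eigenvector of $\mathfrak h$. This is a highest weight vector.

*Uniqueness.* Every $\mathfrak h$-weight of $\mathcal F_\pi$ has the form (4), with $n_\alpha$ the occupation numbers. Together with $c$, any one weight determines $\rho_i$ and $M_i$. By (8) and (10), it therefore determines the eigenvalues of $\nu$ and the length of $\lambda$. These determine $(E,\nu,\lambda)$ up to isomorphism.

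Fix this triple. Let $\iota:\mathcal F_\pi^K\to\mathcal F_{\pi'}^K$ be an isomorphism, and take $0\ne u\in\mathcal F_\pi^K$. By averaging, the invariants of the submodule
$$\mathcal A(u,\iota u)\subset\mathcal F_\pi\oplus\mathcal F_{\pi'}$$
form the graph of $\iota$. So this submodule is proper. It projects onto both simple summands, and is therefore the graph of an $(\mathcal A,K)$-isomorphism. Restricting to ground spaces gives $\pi\cong\pi'$. ∎

**Proof of Theorem 2(b).** The module $\mathcal F$ is semisimple, because it is unitary with finite-dimensional $L_0$-eigenspaces. For an irreducible representation $\varpi$ of $K$, the $\varpi$-isotypic component of $\mathcal F$ is a sum of copies of
$$(\mathcal F\otimes\varpi^*)^K=\mathcal F^K_{\mathrm{Cl}\otimes\varpi^*}.$$
Decomposing the ground space $\mathrm{Cl}\otimes\varpi^*$ shows that every irreducible summand of $\mathcal F$ is some $L(E,\nu,\lambda,\pi)$.

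By Proposition 8, $V$ is a direct sum of such modules. The sum is finite because $V$ is cyclic. The remaining assertions hold because they hold in Fock space. ∎

**Proof of Corollary 3.** The algebra $W_{1+\infty}$ is defined by the cocycle
$$(t^kF(D),\,t^{-k}G(D))\mapsto\sum_{m=-k}^{-1}F(m)G(m+k)\qquad(k>0),$$
and $W_\infty$ is its subalgebra spanned by the center and the operators $t^kF(D)D$. Their anti-involutions are, respectively,
$$t^kF(D)\mapsto t^{-k}\bar F(D-k),\qquad t^kF(D)D\mapsto t^{-k}\bar F(D-k)D.$$
They restrict to our involution $*$ on $\mathcal D^-$ and $\mathcal D^+$, respectively.

On $\mathcal D^\mp$, the cocycle equals $\pm\sum_{p=0}^{k-1}\Phi_i(p)$. This is $\pm2$ times the constant in (7) with one oscillator at each integer frequency. By Theorem 1, we obtain graded $*$-embeddings $\hat{\mathcal D}^-\subset W_{1+\infty}$ and $\hat{\mathcal D}^+\subset W_\infty$.

Let $v$ be the highest weight vector of a unitary highest weight module of either larger algebra. This module is irreducible, since its contravariant form is nondegenerate. By Theorem 2, $v$ generates a quasifinite module of the subalgebra. Hence some nonzero element of degree $-1$ kills $v$. For irreducible highest weight modules of $W_{1+\infty}$ and $W_\infty$, this condition is equivalent to quasifiniteness; see [KR] and [KL, Theorem 2.5 and Proposition 3.7]. ∎

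## References

- [Bl] S. Bloch, *Zeta values and differential operators on the circle*, J. Algebra 182 (1996), 476–500.
- [BL] C. Boyallian, J. Liberati, *Representations of a symplectic type subalgebra of $W_\infty$*, J. Math. Phys. 44 (2003).
- [BNRT] B. Bakalov, N. Nikolov, K.-H. Rehren, I. Todorov, *Unitary positive-energy representations of scalar bilocal quantum fields*, arXiv:math-ph/0604069.
- [CW] S.-J. Cheng, W. Wang, *Lie subalgebras of differential operators on the super circle*, Publ. RIMS 39 (2003), 545–600.
- [DLM] B. Doyon, J. Lepowsky, A. Milas, *Twisted vertex operators and Bernoulli polynomials*, arXiv:math/0311151.
- [GL] J. García, J. Liberati, *Quasifinite representations of classical Lie subalgebras of $W_{\infty,p}$*, arXiv:1207.1151.
- [H] R. Howe, *Remarks on classical invariant theory*, Trans. Amer. Math. Soc. 313 (1989), 539–570.
- [KL] V. Kac, J. Liberati, *Unitary quasifinite representations of $W_\infty$*, Lett. Math. Phys. 53 (2000), 11–27; arXiv:math/9910172.
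- [KR] V. Kac, A. Radul, *Quasifinite highest weight modules over the Lie algebra of differential operators on the circle*, Comm. Math. Phys. 157 (1993), 429–457.
- [KWY] V. Kac, W. Wang, C. Yan, *Quasifinite representations of classical Lie subalgebras of $W_{1+\infty}$*, arXiv:math/9801136.
- [Le] J. Lepowsky, *Application of a "Jacobi identity" for vertex operator algebras to zeta values and differential operators*, Lett. Math. Phys. 53 (2000).
- [LZ] N. Lam, R. B. Zhang, *Quasi-finite representations, free field realizations, and character formulae of Lie superalgebras of infinite rank*, arXiv:math/0311096.
- [M] A. Milas, *Formal differential operators, vertex operator algebras and zeta-values, I*, arXiv:math/0303152.
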